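\documentclass[pra,aps,twocolumn]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{Sharp threshold for fragmented collapse of split vortices
in Bose-Einstein condensates with attractive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A vortex of charge $q$ in an attractive Bose-Einstein condensate can split
into $n$ clusters, which then oscillate or collapse.
We determine, from the full Gross-Pitaevskii equation, how strong the
attraction must be for collapse to be possible while the $n$-fold symmetry
is maintained.
In 2D the threshold is exactly $n$ times that of a nonvortex condensate
whenever $q/n$ differs from every integer by at least $1/3$.
Below it no symmetric state ever collapses, however strongly the clusters
overlap.
Above it there are collapsing states of every energy and angular momentum.
The proof rests on a new sharp Gagliardo-Nirenberg inequality, obtained by
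unfolding the $n$ clusters into one real wave function.
For all other $q$ and $n$ the threshold is located within a factor of
$3/2$, and the factor $n$ is shown to fail when the phase step between
clusters is less than $\pi/2$.
The thresholds carry over to pancake-shaped 3D traps in the limit of tight
confinement.
\end{abstract}

\maketitle

\section{Introduction}

A 2D Bose-Einstein condensate (BEC) with attractive interactions can
collapse when the dimensionless strength of interaction $|g|$ exceeds the
Townes value $g_c \simeq 5.85$~\cite{Weinstein,Zhang,Carles}.
A vortex raises this value to $24.15$ for charge $q = 1$ and to $44.88$ for
$q = 2$, provided that the condensate stays
axisymmetric~\cite{Fibich,Suchorowski}.
Dynamical instabilities, however, break the axisymmetry at much weaker
attraction and split the vortex into clusters~\cite{Pu,SaitoL}.
The purpose of this paper is to find the threshold for collapse that
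applies after the vortex has split.

Saito and Ueda~\cite{Saito} simulated this process in 3D traps.
They found that two or three clusters repeatedly split and merge in a
pancake-shaped trap, while in a spherical trap two clusters collapse at
once.
They explained the difference by counting atoms: $n$ clusters should
collapse when $|g|/n$ is above the critical value for a nonvortex
condensate, and should survive when $|g|/n$ is far enough below it.
Later studies mapped out the instabilities, the split-merge cycles, and the
rotating cluster states numerically~\cite{Mihalache,Salasnich,Suchorowski}.

The counting argument treats the clusters as isolated, although they
overlap and even merge, and their interaction depends on their relative
phase~\cite{Desyatnikov}.
Simulations, for their part, cover only finite times.
On the rigorous side, Inui~\cite{Inui} showed for the untrapped
supercritical equation that a discrete symmetry can raise the threshold for
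blowup.
His threshold is expressed through minimization problems, and for odd
functions it is twice the usual one.
The same nodal argument applies to clusters of alternating sign.
It does not apply to a complex phase step, such as the step $4\pi/3$ of a
doubly-quantized vortex split into three, since the wave function then
need not have nodal lines.
To our knowledge, no exact threshold has been obtained in such a case.

Let $p$ be the distance from $q$ to the nearest multiple of $n$, so that
the phase step between neighboring clusters is $\pm 2\pi p/n$.
We establish the following for wave functions with the $n$-fold symmetry of
the split vortex. \\
\ (1) If $n \leq 3p$, the 2D threshold is exactly $n g_c$.
This includes all $n$ with $3q/2 \leq n \leq 3q$.
For $|g| < n g_c$ the kinetic energy stays bounded forever, and for
$|g| > n g_c$ there are collapsing states of any energy and angular
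momentum. \\
\ (2) If $n > 3p > 0$, the threshold lies between $3p g_c$ and $4.5 p g_c$,
and if $p = 0$ it is $g_c$.
It is strictly less than $n g_c$ for $n > 4p$ and $n \geq 2$, so that the
counting argument is not universally valid. \\
\ (3) In 3D there is an explicit condition, valid for every aspect ratio,
that excludes collapse for all time.
The 2D thresholds become exact in the pancake limit. \\
\ (4) Below the threshold, noise of size $\delta$ that breaks the symmetry
needs a time at least of order $\ln(1/\delta)$ to cause collapse.

Section~\ref{s:form} sets up the problem and states the known results that
we use.
Section~\ref{s:unfold} derives the basic inequality.
Sections~\ref{s:2D} and \ref{s:3D} obtain the thresholds in 2D and 3D, and
Sec.~\ref{s:vortex} applies them to singly- and doubly-quantized vortices.
Conclusions are given in Sec.~\ref{s:conc}.

\section{Formulation of the problem}
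\label{s:form}

In the units of Ref.~\cite{Saito}, the Gross-Pitaevskii (GP) equation with
$g < 0$ reads
\begin{equation} \label{GP}
i \frac{\partial \psi}{\partial t} = -\frac{1}{2} \nabla^2 \psi
+ \frac{1}{2} (r^2 + \lambda^2 z^2) \psi - |g| |\psi|^2 \psi,
\end{equation}
where $(r, \phi, z)$ are cylindrical coordinates and $\lambda > 0$ is the
aspect ratio of the trap.
The 2D equation is obtained by omitting $z$.
We define
\begin{eqnarray}
& & M = \int |\psi|^2, \quad U = \int |\psi|^4, \quad
I = \int r^2 |\psi|^2, \nonumber \\
& & K = \int \left( |\partial_r \psi|^2
+ \frac{|\partial_\phi \psi|^2}{r^2} \right), \quad
K_z = \int |\partial_z \psi|^2,
\end{eqnarray}
and write $M[F]$, etc., when another function $F$ is meant.
Solutions are normalized by $M = 1$.
The energy is
\begin{equation} \label{E}
E = \frac{1}{2} (K + I - |g| U) + E_z,
\end{equation}
where $E_z = (K_z + \lambda^2 \langle z^2 \rangle)/2 \geq \lambda/2$ in 3D
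and $E_z = 0$ in 2D.

We use two known results.
The first concerns the initial-value
problem~\cite{Cazenave,Carles}.
Let $\Sigma$ be the space with norm
$\|\psi\|_\Sigma^2 = M + K + K_z + I + \langle z^2 \rangle$.
For initial data in $\Sigma$, Eq.~(\ref{GP}) has a unique solution that is
continuous in $\Sigma$ and conserves $M$ and $E$.
It exists for all $t > 0$ unless $K + K_z$ diverges in a finite time,
which we call collapse.
On each bounded subset of $\Sigma$ the solutions exist over a common time
interval and depend on the initial data in a Lipschitz manner.
They also satisfy the virial identity~\cite{Glassey,Pitaevskii}
\begin{equation} \label{virial}
\ddot I = 2 (K - |g| U - I) = 4 (E - E_z) - 4 I.
\end{equation}

The second is the sharp Gagliardo-Nirenberg inequality of
Weinstein~\cite{Weinstein}.
Let $Q_d$ be the positive radial decaying solution of
$\nabla^2 Q - Q + Q^3 = 0$ in $d$ dimensions.
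For every function in the Sobolev space $H^1$,
\begin{subequations} \label{GN}
\begin{eqnarray}
U & \leq & K M / g_c \qquad\qquad\quad \mbox{(2D)}, \label{GN2} \\
U & \leq & K (K_z M)^{1/2} / g_3 \qquad \mbox{(3D)}, \label{GN3}
\end{eqnarray}
\end{subequations}
where $g_c = \frac{1}{2} \int Q_2^2 \simeq 5.850$ and
$g_3 = \frac{1}{2} \int Q_3^2 \simeq 9.45$.
Equality holds in Eq.~(\ref{GN2}) for $Q_2$.
Equation~(\ref{GN3}) follows from the isotropic form
$U \leq 2 (K + K_z)^{3/2} M^{1/2} / (3^{3/2} g_3)$ by rescaling $z$ and
optimizing the scale.

The splitting is triggered in Ref.~\cite{Saito} by the initial state
\begin{equation} \label{init}
\psi(t = 0) \propto (1 + 0.01 \cos n \phi) \psi_0,
\end{equation}
where $\psi_0 \propto e^{i q \phi}$ is an axisymmetric vortex.
This state satisfies
\begin{equation} \label{sym}
\psi(r, \phi + 2\pi/n, z) = e^{2\pi i q / n} \psi(r, \phi, z),
\end{equation}
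and by uniqueness so does the solution at all later times.
We denote by ${\cal S}_{n,q}$ the set of $H^1$ functions obeying
Eq.~(\ref{sym}), which are the angular Bloch functions of
Ref.~\cite{Ferrando}.
No assumption is made about their shape.
The set depends only on $q$ modulo $n$, and complex conjugation reverses
the sign of $q$ without changing any of the integrals above.
In deriving inequalities we may therefore replace $q$ by
\begin{equation}
p = \min_{j \in {\bf Z}} |q - n j| \leq n/2.
\end{equation}
Finally, we put
\begin{equation}
\nu = \min(n, 3p) \quad (p \geq 1), \qquad \nu = 1 \quad (p = 0).
\end{equation}

\section{Unfolding of a split vortex}
\label{s:unfold}

In this section we show that every $\psi$ in ${\cal S}_{n,q}$ satisfies
\begin{subequations} \label{main}
\begin{eqnarray}
U & \leq & K M / (\nu g_c) \qquad\qquad\quad \mbox{(2D)}, \label{main2} \\
U & \leq & K (K_z M)^{1/2} / (\nu g_3) \qquad \mbox{(3D)}. \label{main3}
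\end{eqnarray}
\end{subequations}
For $p = 0$ this is Eq.~(\ref{GN}), so let $p \geq 1$.
We construct a real function $F$ such that
\begin{eqnarray} \label{F}
& & M[F] = M / \nu, \qquad U[F] \geq U / \nu, \nonumber \\
& & K[F] \leq K / \nu, \qquad K_z[F] \leq K_z / \nu.
\end{eqnarray}
Applying Eq.~(\ref{GN}) to $F$ then gives Eq.~(\ref{main}).

It suffices to consider finite sums
\begin{equation}
\psi = \sum_j c_j(r, z) e^{i (p + n j) \phi},
\end{equation}
in which the $c_j$ are smooth and have compact support away from the axis.
Such sums are dense in ${\cal S}_{n,p}$, because a set of codimension two
has zero capacity, and both sides of Eq.~(\ref{main}) are continuous in
$H^1$.
All the functions constructed below are then Lipschitz continuous with
compact support.

The first step fixes the phase on two rays.
We define
\begin{equation}
\psi_1 = \sum_j |c_j(r, z)| e^{i (p + \nu j) \phi}.
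\end{equation}
Taking moduli of Fourier coefficients is a classical
device~\cite{Hardy,Lenzmann}.
By Parseval's identity, $M[\psi_1] = M$.
Neither $K$ nor $K_z$ increases, since the derivatives of $|c_j|$ are no
larger in modulus than those of $c_j$, and since
$|p + \nu j| \leq |p + n j|$ for every integer $j$.
The latter follows from $2p \leq \nu \leq n$.
On the other hand, the identity
\begin{equation}
\int_0^{2\pi} d\phi \, |\psi|^4
= 2\pi \sum_l \Bigl| \sum_j c_j c_{l - j} \Bigr|^2
\end{equation}
holds also for $\psi_1$ with $c_j$ replaced by $|c_j|$, and hence
$U[\psi_1] \geq U$.

Let $\beta = \pi p / \nu$, which satisfies
\begin{equation} \label{beta}
\pi/3 \leq \beta \leq \pi/2.
\end{equation}
Suppressing $r$ and $z$, we have $\psi_1(-\phi) = \psi_1^*(\phi)$ and
$\psi_1(\phi + 2\pi/\nu) = e^{2 i \beta} \psi_1(\phi)$.
The wedge $0 \leq \phi \leq \pi/\nu$ therefore carries the fraction
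$1/(2\nu)$ of each of $M[\psi_1]$, $U[\psi_1]$, $K[\psi_1]$, and
$K_z[\psi_1]$.
On its two sides,
\begin{equation} \label{sides}
\psi_1(0) = \sum_j |c_j|, \quad
\psi_1(\pi/\nu) = e^{i \beta} \sum_j (-1)^j |c_j|.
\end{equation}
Thus, in the complex plane of its values, $\psi_1$ runs between two
straight lines through the origin that meet at the angle $\beta$.

The second step reduces this angle to $\pi/3$.
Let $h(\theta)$ be the even, $\pi$-periodic function that equals
$\min(\theta, \pi/3)$ for $0 \leq \theta \leq \pi/2$, and define the
folding map
\begin{equation}
\Lambda(\rho e^{i \theta}) = \rho e^{i h(\theta)} \qquad (\rho \geq 0).
\end{equation}
This map preserves the modulus.
Since $|h'| \leq 1$, it does not increase the angle between two complex
numbers, and the law of cosines gives
$|\Lambda(w) - \Lambda(w')| \leq |w - w'|$.
Consequently $\psi_2 = \Lambda(\psi_1)$ satisfies
\begin{equation} \label{fold}
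|\psi_2| = |\psi_1|, \qquad |\partial \psi_2| \leq |\partial \psi_1|
\end{equation}
almost everywhere, where $\partial$ is any of $\partial_r$,
$\partial_\phi$, and $\partial_z$.
We have $h(0) = h(\pi) = 0$, and Eq.~(\ref{beta}) gives
$h(\beta) = h(\beta + \pi) = \pi/3$.
Hence Eq.~(\ref{sides}) becomes
\begin{equation} \label{sides2}
\psi_2(0) = |\psi_1(0)|, \quad
\psi_2(\pi/\nu) = e^{i \pi/3} |\psi_1(\pi/\nu)|.
\end{equation}

The third step unfolds the complex function $\psi_2$ into a real one.
On the wedge we introduce the three projections
\begin{equation}
f_k = \frac{2}{\sqrt{3}} \, {\rm Im} \left( e^{i k \pi/3} \psi_2 \right)
\qquad (k = 0, 1, 2).
\end{equation}
It follows from Eq.~(\ref{sides2}) that
\begin{eqnarray} \label{match}
& & f_0 = 0, \quad f_1 = f_2 \qquad \mbox{at } \phi = 0, \nonumber \\
& & f_2 = 0, \quad f_0 = f_1 \qquad \mbox{at } \phi = \pi/\nu.
\end{eqnarray}
We place them side by side, reflecting the middle one:
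\begin{equation}
F(\phi) = \left\{ \begin{array}{ll}
f_0(\phi), & 0 \leq \phi \leq \pi/\nu, \\
f_1(2\pi/\nu - \phi), & \pi/\nu \leq \phi \leq 2\pi/\nu, \\
f_2(\phi - 2\pi/\nu), & 2\pi/\nu \leq \phi \leq 3\pi/\nu, \\
0, & 3\pi/\nu \leq \phi \leq 2\pi.
\end{array} \right.
\end{equation}
The three wedges fit into the plane because $\nu \geq 2$, and $F$ is
continuous across all four rays by Eq.~(\ref{match}).

For any real $\theta$, the sums of $\cos 2(\theta + k\pi/3)$ and of
$\cos 4(\theta + k\pi/3)$ over $k = 0, 1, 2$ vanish, so that
\begin{equation}
\sum_k \sin^2 \left( \theta + \frac{k\pi}{3} \right) = \frac{3}{2}, \quad
\sum_k \sin^4 \left( \theta + \frac{k\pi}{3} \right) = \frac{9}{8}.
\end{equation}
Since $f_k$ is real-linear in $\psi_2$, the first identity applies to the
derivatives as well.
We obtain, at each point of the wedge,
\begin{eqnarray}
& & \sum_k f_k^2 = 2 |\psi_2|^2, \qquad
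\sum_k f_k^4 = 2 |\psi_2|^4, \nonumber \\
& & \sum_k (\partial f_k)^2 = 2 |\partial \psi_2|^2.
\end{eqnarray}
Each of the four integrals of $F$ is therefore twice the corresponding
integral of $\psi_2$ over the wedge.
Together with Eq.~(\ref{fold}) and the first step, this yields
Eq.~(\ref{F}), and Eq.~(\ref{main}) is proved.

The symmetry (\ref{sym}) is equivalent to an Aharonov-Bohm flux $p/n$
through the apex of a cone of angle $2\pi/n$.
Related inequalities in the plane, with a singular weight in the
interaction term, are studied in Ref.~\cite{Bonheure}.

\section{Threshold for collapse in 2D}
\label{s:2D}

We define
\begin{equation} \label{G}
G_{n,q} = \inf \left\{ K M / U : \psi \in {\cal S}_{n,q}, \;
\psi \neq 0 \right\}
\end{equation}
and first confirm, by the standard energy and virial
arguments~\cite{Weinstein,Zhang}, that this is the threshold for collapse.
If $|g| < G_{n,q}$, Eq.~(\ref{E}) gives
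\begin{equation} \label{bound}
\left( 1 - \frac{|g|}{G_{n,q}} \right) K(t) + I(t) \leq 2 E
\end{equation}
for every symmetric solution.
Such a solution exists for all time and is bounded in $\Sigma$.

For the converse, let $e = E$ in 2D and $e = E - \lambda/2$ in 3D, so that
$\ddot I + 4 I \leq 4 e$ by Eq.~(\ref{virial}).
If the solution exists up to $t = \pi/2$, multiplying by $\sin 2t$ and
integrating by parts gives $I(\pi/2) + I(0) \leq 2 e$.
Since $I$ is positive, collapse must occur by $t = \pi/2$ whenever
\begin{equation} \label{blow}
I(0) > 2 e.
\end{equation}
In 2D this condition is $K < |g| U$.
For $|g| > G_{n,q}$ it is met by some normalized $\psi$ in
${\cal S}_{n,q}$, which by density may be taken in $\Sigma$.

We now evaluate $G_{n,q}$.
Equation~(\ref{main2}) gives $G_{n,q} \geq \nu g_c$.
For an upper bound, let $u$ be a smooth, real, radial function supported in
the unit disk with $M[u] = 1$.
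By truncating and rescaling $Q_2$, we can bring $K[u]/U[u]$ arbitrarily
close to $g_c$.
Take the cluster
\begin{equation} \label{cluster}
\frac{1}{\sqrt{n} \, \epsilon} \,
u \left( \frac{x - R}{\epsilon}, \frac{y}{\epsilon} \right)
e^{i \ell y / R}
\end{equation}
and add its $n - 1$ rotated copies with the phases required by
Eq.~(\ref{sym}).
For $R \gg \epsilon$ the copies are disjoint.
The sum has $M = 1$, angular momentum $\ell$, and
\begin{equation} \label{values}
K = \frac{K[u]}{\epsilon^2} + \frac{\ell^2}{R^2}, \quad
U = \frac{U[u]}{n \epsilon^2}, \quad
I = R^2 + \epsilon^2 I[u].
\end{equation}
Setting $\ell = 0$ shows that $G_{n,q} \leq n g_c$.
We thus arrive at the central result,
\begin{equation} \label{exact}
G_{n,q} = n g_c \qquad \mbox{for } n \leq 3p.
\end{equation}

This threshold cannot be raised by prescribing the energy and the angular
momentum.
For $|g| > n g_c$, choose $u$ so that $B = |g| U[u]/n - K[u] > 0$.
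Equation~(\ref{values}) gives
\begin{equation}
2 E = R^2 + \frac{\ell^2}{R^2} + \epsilon^2 I[u] - \frac{B}{\epsilon^2}.
\end{equation}
For any given $E$ and $\ell$, and for small $\epsilon$, this equation has a
solution $R \simeq \sqrt{B}/\epsilon$.
Then $I > 2E$, and the state collapses by Eq.~(\ref{blow}).

Next we consider $n > 3p$.
If $p = 0$, then $Q_2$ belongs to ${\cal S}_{n,q}$ and $G_{n,q} = g_c$.
If $p \geq 1$, we use the ring
\begin{equation}
\psi = r^{-1/2} \, {\rm sech}(\kappa \ln r) \, e^{i p \phi}, \qquad
\kappa = 2p.
\end{equation}
Put $\xi = \pi/(2\kappa)$ and
$J = \int ds \, e^{\pm s} {\rm sech}^2 \kappa s = 2 \xi / (\kappa \sin \xi)$.
The identity
$({\rm sech}^2)'' = 4 \, {\rm sech}^2 - 6 \, {\rm sech}^4$ gives
$\int ds \, e^{-s} {\rm sech}^4 \kappa s = (4 - \kappa^{-2}) J / 6$.
With $s = \ln r$ we then find $M = 2\pi J$, $U = 8\pi/(3\kappa)$, and
$K = 2\pi J (\kappa^2/3 + p^2 - 1/12)$.
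Hence
\begin{equation} \label{ring}
3 p g_c \leq G_{n,q} \leq
2\pi \left( \frac{\xi}{\sin \xi} \right)^2
\left( \frac{7p}{2} - \frac{1}{8p} \right).
\end{equation}
The right-hand side is less than $26.2$ for $p = 1$, and less than
$23.2 p$ for $p \geq 2$.
In both cases it is below $4.5 p g_c$.
Because $5 g_c \simeq 29.25$ and $4 g_c \simeq 23.40$, it is also below
$n g_c$ whenever $n > 4p$.
The counting argument therefore overestimates the threshold when the phase
step is less than $\pi/2$.
This is the range in which neighboring solitons attract each
other~\cite{Desyatnikov}.

An axisymmetric vortex of charge $q \geq 1$ belongs to ${\cal S}_{3q,q}$,
so its critical strength is at least $3 q g_c \simeq 17.55 q$.
The numerical values $24.15$, $44.88$, $66.2$, and $87.7$ for
$q = 1, \dots, 4$~\cite{Suchorowski} are consistent with this bound.

\section{Threshold for collapse in 3D traps}
\label{s:3D}

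In 3D, a sufficiently compressed condensate collapses for any $g < 0$, so
a condition against collapse must involve the initial state.
Let $\chi(z) = (\lambda/\pi)^{1/4} e^{-\lambda z^2/2}$ be the axial ground
state, and let
\begin{equation}
\gamma = |g| \int dz \, \chi^4 = |g| \sqrt{\lambda / (2\pi)}
\end{equation}
be the effective 2D strength of interaction.
For $\psi = \chi(z) u(x, y)$, Eq.~(\ref{blow}) reads
$K[u] < \gamma U[u]$.
Thus, for every $\lambda$, symmetric collapsing states in the axial ground
state exist if $\gamma > G_{n,q}$.
For $\gamma > n g_c$ they can be given any $e$ and $\ell$, as in
Sec.~\ref{s:2D}.

We first derive an explicit condition against collapse.
Let $K_* = (\nu g_3 / g)^2$.
Equation~(\ref{main3}) and the uncertainty relation
$\langle z^2 \rangle K_z \geq 1/4$ give
\begin{equation} \label{E3}
2 E \geq \left( 1 - \sqrt{K_z / K_*} \right) K + I + K_z
+ \frac{\lambda^2}{4 K_z}.
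\end{equation}
Suppose that
\begin{equation} \label{cond}
K_z(0) < K_*, \qquad 2 E < K_* + \lambda^2 / (4 K_*).
\end{equation}
We can choose $K_1$ between $K_z(0)$ and $K_*$ such that
$2E < K_1 + \lambda^2/(4 K_1)$.
By Eq.~(\ref{E3}), the continuous function $K_z(t)$ never reaches $K_1$.
The same equation then bounds $K$ and $I$, and the solution is bounded in
$\Sigma$ for all time.
If the condensate starts in the axial ground state, $K_z(0) = \lambda/2$
and Eq.~(\ref{cond}) becomes
\begin{equation} \label{cond2}
\sigma \equiv \frac{\nu g_3}{\sqrt{\pi} \gamma} > 1, \qquad
e < \frac{\lambda}{4} \left( \sigma - \frac{1}{\sigma} \right)^2.
\end{equation}
For large $\lambda$ this covers $\gamma$ up to about $0.91 \nu g_c$.

To reach the exact threshold, let $\alpha = \gamma / G_{n,q} < 1$.
We decompose $\psi = \chi u + \eta$, where $\int dz \, \chi \eta = 0$.
Both $u$ and almost every slice of $\eta$ at fixed $z$ belong to the 2D set
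${\cal S}_{n,q}$, and $K = K[u] + K[\eta]$.
The axial excitation energy $A = E_z - \lambda/2$ comes from $\eta$ alone.
Since the axial level spacing is $\lambda$, we have
$M[\eta] \leq A/\lambda$ and $K_z[\eta] \leq 2A + \lambda M[\eta] \leq 3A$.
Therefore
\begin{equation}
\sup_z \int dx dy \, |\eta|^2 \leq \sqrt{M[\eta] K_z[\eta]}
\leq A \sqrt{3/\lambda}.
\end{equation}
Applying Eq.~(\ref{G}) to $u$, for which $M[u] \leq 1$, and to each slice
of $\eta$, we obtain
\begin{equation}
|g| U[\chi u] \leq \alpha K[u], \qquad
|g| U[\eta] \leq \alpha b K[\eta],
\end{equation}
where $b = \sqrt{6\pi} A / \lambda$.
The triangle inequality for the $L^4$ norm, followed by H\"older's
inequality, gives
\begin{eqnarray}
|g| U & \leq & \alpha \left( K[u]^{1/4} + b^{1/4} K[\eta]^{1/4} \right)^4
\nonumber \\
& \leq & \alpha (1 + b^{1/3})^3 K,
\end{eqnarray}
and hence
\begin{equation} \label{e}
e \geq A + \frac{I}{2}
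+ \frac{K}{2} \left[ 1 - \alpha (1 + b^{1/3})^3 \right].
\end{equation}
The square bracket is positive for $A < A_*$, where
\begin{equation} \label{Astar}
A_* = \frac{\lambda}{\sqrt{6\pi}} \left( \alpha^{-1/3} - 1 \right)^3.
\end{equation}
Suppose that $A(0)$ and $e$ are both less than $A_*$, and choose $A_1$
above both of them and below $A_*$.
Equation~(\ref{e}) prevents $A(t)$ from reaching $A_1$, and then bounds $K$
and $I$.
The solution is again bounded in $\Sigma$ for all time.

The barrier $A_*$ is proportional to $\lambda$.
For any fixed $\gamma < G_{n,q}$ and any fixed bound on $A(0)$ and $e$,
collapse is thus excluded once $\lambda$ is large enough.
In this sense $\gamma = G_{n,q}$ is the exact threshold of the 3D equation
in the pancake limit.

\section{Singly- and doubly-quantized vortices}
\label{s:vortex}

We now compare Eq.~(\ref{exact}) with the onsets of instability in 2D,
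which we quote from the numerical work of Ref.~\cite{Saito}.
A singly-quantized vortex becomes unstable against splitting into two
clusters at $|g| = 7.79$, and into three at $|g| = 16.9$.
A doubly-quantized vortex becomes unstable against splitting into three at
$|g| = 11.7$.
In the windows
\begin{equation} \label{windows}
\begin{array}{ll}
7.79 < |g| < 2 g_c \simeq 11.70, & (q, n) = (1, 2), \\
16.9 < |g| < 3 g_c \simeq 17.55, & (q, n) = (1, 3), \\
11.7 < |g| < 3 g_c \simeq 17.55, & (q, n) = (2, 3),
\end{array}
\end{equation}
the vortex is therefore unstable, and yet the solution starting from
Eq.~(\ref{init}) never collapses.
All three windows lie above $g_c$, where Eq.~(\ref{GN2}) gives no
protection.
The first also follows from the nodal argument for odd functions, while the
other two require the inequality of Sec.~\ref{s:unfold}.

The quadrupole mode of a doubly-quantized vortex behaves differently.
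For $(q, n) = (2, 2)$ we have $p = 0$, and the threshold is $g_c$ rather
than $2 g_c$.
The symmetry allows the atoms to gather on the axis, which is where the
collapse in this mode is seen in Fig.~5 of Ref.~\cite{Saito}.

The pancake simulations of Ref.~\cite{Saito} have $\gamma \simeq 8.2$ for
$(q, n) = (1, 2)$ and $\gamma \simeq 12.6$ for $(2, 3)$.
Both values lie in the windows (\ref{windows}), and they give
$\sigma \simeq 1.30$ and $1.27$.
If the attraction is switched on suddenly in the state (\ref{init}), with
$\psi_0$ the noninteracting vortex, then
$e \leq q + 1 + 10^{-4} n^2/(4q)$.
Equation~(\ref{cond2}) excludes collapse at these values of $\gamma$ for
$\lambda \geq 30$ and $\lambda \geq 55$, respectively.
These conditions are only sufficient, and they do not reach the value
$\lambda = 10$ used in the simulations.

In the three-cluster simulation, one cluster eventually gains atoms and
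collapses.
In the regimes covered by our bounds, loss of the symmetry is the only
route to collapse, and the time it takes can be bounded from below.
Let $\psi(t)$ be one of the symmetric solutions above, with
$\|\psi(t)\|_\Sigma \leq D$ for all $t$.
By the Lipschitz property stated in Sec.~\ref{s:form}, there are $\tau > 0$
and $C > 1$ such that any two states of norm at most $D + 1$ evolve for a
time $\tau$, during which their distance grows by at most a factor $C$.
Consider an arbitrary initial state at distance $\delta < 1$ from
$\psi(0)$.
After $j$ such intervals the distance is at most $C^j \delta$, and the
argument can be repeated as long as $C^j \delta \leq 1$.
The collapse time thus satisfies
\begin{equation}
t_{\rm collapse} \geq \frac{\tau}{\ln C} \ln \frac{1}{\delta}.
\end{equation}

\section{Conclusions}
\label{s:conc}

We determined the threshold for collapse of an attractive BEC that has the
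$n$-fold symmetry of a split vortex.
When the phase step between neighboring clusters is at least $2\pi/3$, the
2D threshold is exactly $n g_c$.
The counting argument of Saito and Ueda then holds for all time and
requires no margin, even though the clusters overlap and merge.
When the step is less than $\pi/2$, the threshold is smaller, and it is
always at least $3 p g_c$ for $n \geq 3p$.
The same thresholds govern the 3D GP equation in the pancake limit.

Three questions remain open.
For $n > 3p > 0$ we obtained only the two-sided bound (\ref{ring}).
The threshold is sharp among all symmetric states, but we have not shown
that the particular state (\ref{init}) collapses as soon as it is exceeded.
Finally, our bounds show that the clusters neither collapse nor escape;
their repeated merging is still known only from simulations and few-mode
models.

\end{document}
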